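# CANONICAL EMBEDDINGS OF FINITE ÉTALE COVERS

Claude

*Autonomous unpublished manuscript*

## 0 - Introduction.

Throughout, $X$ is a connected complex projective manifold of dimension $n>0$, with canonical bundle $\omega_X$. Finite morphisms are not assumed surjective. As in [K2], $X$ has **large algebraic fundamental group** if the fundamental group of the normalisation of each curve in $X$ has infinite image in $\widehat\pi_1(X)$.

The basic examples are compact Hermitian locally symmetric spaces of noncompact type, and manifolds finite over Abelian varieties. We study the following problem.

**Question 0:** *Assume that $X$ has large algebraic fundamental group and that $\omega_X$ is ample. Does some finite étale cover of $X$ have very ample canonical bundle?*

The analogous statement for $\omega_X^{2}$ is proved in [DD]. For $\omega_X$ itself, Yeung [Ye] settled the locally symmetric case, and Wang [W] gave a criterion for Kähler hyperbolic manifolds. Yoo and Yum [YY] obtained canonical *immersions* of finite covers from $L^2$ forms on an infinite cover, and asked whether one gets embeddings. Carlson [Ca] predicts a positive answer for towers of smooth fibrations in curves of genus at least $2$. When the Albanese map is finite, Chen and Jiang [CJ] showed that $\omega_X$ becomes *globally generated* on a finite étale cover. In this last case $L^2$ forms need not separate even general points (see 6.3).

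We answer the question in all of these situations, and for their combinations.

Say that a projective variety $Y$ is **of bounded type** if it has an unramified Galois cover $\widehat Y$, with residually finite group, having the following property. For each $y\in\widehat Y$ there is a bounded smooth function $u\geq0$ on $\widehat Y$ such that $\log u$ is plurisubharmonic and the zero set of $u$ is discrete and contains $y$. A point is of bounded type; other examples are given in 6.1.

**Theorem 0:** *Assume that $\omega_X$ is ample, and that $X$ has a finite morphism to an Abelian scheme over a variety of bounded type. Then some finite étale cover of $X$ has very ample canonical bundle.*

The main step holds over any base:

**Theorem 1:** *Let $\mathcal A$ be an Abelian scheme over a projective variety $Y$, and $a:X\to\mathcal A$ a finite morphism such that $\omega_X$ is ample over $Y$. Let $X_d\to X$ be the étale cover induced by multiplication by $d$ on $\mathcal A$. Then $\omega_{X_d}$ is very ample over $Y$ for all sufficiently divisible $d$.*

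**Corollary 2:** *Let $\omega_X$ be ample. Then $X$ has a finite étale cover with very ample canonical bundle in each of these cases:*

1. *The Albanese map of some finite étale cover of $X$ is finite.*
2. *The algebraic fundamental group of $X$ is large, and $\pi_1(X)$ is virtually solvable.*
3. *$X$ has a finite morphism to the universal family over a moduli space of polarised Abelian varieties with level structure at least $3$.*
4. *$X$ carries a polarised complex variation of Hodge structure whose period map has discrete fibres.*
5. *$X$ is a tower of smooth fibrations in curves of genus at least $2$.*

Case 5 confirms the prediction of [Ca] over $\mathbb C$, and 1.3 below answers the question of [YY]. These two points are short additions to [YY]; most of the work goes into Theorem 1. We do not settle Question 0 in general, nor for all linear fundamental groups.

## §1 - REDUCTION STEPS.

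**1.1 Conventions.** The letter $\xi$ denotes a subscheme of length two. A space of canonical forms *separates* $\xi$ if it maps onto $H^0(\xi,\omega_X|_\xi)$. Given $f:X\to Y$, we say that $\xi$ is *separated over $Y$* if $f_*\omega_X\to f_*(\omega_X|_\xi)$ is onto. This is an open condition on $\xi$. It holds for all $\xi$ exactly when $\omega_X$ is very ample over $Y$.

We need two analytic statements, proved in §5.

**1.2 Proposition:** *Let $f:X\to Y$ be a nonconstant morphism, with $Y$ of bounded type and $\omega_X$ very ample over $Y$. Let $\widehat X$ be a component of $X\times_Y\widehat Y$. Then the $L^2$ holomorphic $n$-forms on $\widehat X$ separate every $\xi\subset\widehat X$.*

**1.3 Proposition:** *Let $\widehat X$ be a Galois cover of a compact Kähler manifold, with group $\Lambda$. Let $(\Lambda_j)$ be a decreasing sequence of normal subgroups of finite index, with trivial intersection. If the $L^2$ canonical forms on $\widehat X$ separate every $\xi$, then $\widehat X/\Lambda_j$ has very ample canonical bundle for all large $j$.*

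**1.4 Proof of Theorem 0.** By Theorem 1 we may replace $X$ by a component of some $X_d$ and assume that $\omega_X$ is very ample over $Y$. If $X\to Y$ is constant, we are done. Otherwise 1.2 applies. The group of $\widehat X\to X$ is finitely generated and residually finite, so 1.3 gives the cover. $\square$

## §2 - PROOF OF THEOREM 1.

**2.0 Situation.** Let $p:\mathcal A\to Y$ be the projection, with fibres $A_y$. Put $f=p\circ a$ and $\mathcal F=a_*\omega_X$. Replacing $Y$ by the normalisation of $f(X)$, we assume $Y$ normal and $f$ surjective.

The conclusion is local for the étale topology of $Y$, and can be checked on connected components. We may therefore assume that the $3$-torsion of $\mathcal A$ is constant. We may also replace $X$ by the components of any $X_d$, treated one at a time.

**2.1 Twisted sections.** Let $\mathcal A^\vee$ be the dual Abelian scheme and $\mathcal P$ the Poincaré bundle on $\mathcal A\times_Y\mathcal A^\vee$. For a coherent sheaf $\mathcal H$ on $\mathcal A$, put
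$$\mathcal R^i(\mathcal H)=R^i\mathrm{pr}_{2*}(\mathrm{pr}_1^*\mathcal H\otimes\mathcal P).$$
For $z\in A_y$, let $\mathcal P_z$ be the corresponding line bundle on $A_y^\vee$. A morphism $\lambda:\mathcal H\to\mathbb C_z$ induces $\widehat\lambda:\mathcal R^0(\mathcal H)\to\mathcal P_z$.

Each $P\in A_y^\vee$ is a flat unitary line bundle on $A_y$. It extends as such to $p^{-1}(U)$, for $U$ a contractible neighbourhood of $y$. The extension, still written $P$, is classified by a holomorphic section $\sigma_P:U\to\mathcal A^\vee$. We call *$P$-section of $\mathcal H$* a holomorphic section of $\mathcal H\otimes P$ over some such $p^{-1}(U)$. We use two facts.

- A germ of $\mathcal R^0(\mathcal H)$ at $P$ restricts along $\sigma_P$ to a $P$-section. So, if $\widehat\lambda\neq0$, then for $P$ in a dense Zariski open subset of $A_y^\vee$ there is a $P$-section not killed by $\lambda$.
- If $P^d$ is trivial, a $P$-section of $\mathcal F$ pulls back to a canonical form on the inverse image of $U$ in $X_d$.

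The next result is proved in §§3 and 4.

**2.2 Proposition:** *After replacing $X$ by any component of a suitable $X_d$, the following hold.*

1. *The map $p^*p_*\mathcal F\to\mathcal F$ is onto.*
2. *For every $x\in X$, the evaluation $\lambda_x:\mathcal F\to\mathbb C_{a(x)}$ at $x$ satisfies $\widehat\lambda_x\neq0$.*

We assume these properties and go through the possible positions of $\xi$.

**2.3 Case where $a$ does not embed $\xi$ in a fibre of $p$.** Then either $f$ embeds $\xi$, or $\xi$ lies in a scheme-theoretic fibre of $a$.

In the first case, 2.2.1 gives a local section of $f_*\omega_X$ which does not vanish on $\xi$. Its products with functions on $Y$ separate $\xi$. In the second case $\mathcal F\otimes\mathbb C_{a(\xi)}\to\omega_X|_\xi$ is onto, since $a$ is finite, and 2.2.1 applies directly. So $\xi$ is separated over $Y$ in both cases.

**2.4 Case where $a$ embeds $\xi$ in a fibre $A_y$.**

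**2.4.1 Lemma:** *There are torsion points $P,Q\in A_y^\vee$, a $P$-section $s$ and a $Q$-section $t$ of $\mathcal F$, such that $t$ vanishes at no point of $\xi$ and the function $(s/t)^N$ is not constant on $\xi$. Here $N$ is the order of $P\otimes Q^{-1}$, and we use a flat trivialisation of $(P\otimes Q^{-1})^N$.*

**Proof:** The spaces $H^0(\xi,\omega_X\otimes P)$ form a vector bundle of rank two on $A_y^\vee$. Let $\mathcal L$ be the image of $\mathcal R^0(\mathcal F)$ in it. On a dense Zariski open set $O$, it is a subbundle whose fibres contain elements vanishing at no point of $\xi$, by 2.2.2. Every element of the fibre at $P\in O$ comes from a $P$-section. Torsion points are dense in $O$ for the usual topology.

If $\mathcal L$ has rank two, take $P=Q$. So assume it has rank one, and let $s_P$ generate its fibre at $P\in O$.

*a. $\xi=\{x_1,x_2\}$ is reduced.* Put $z_i=a(x_i)$. Then $\mathcal L$ is the graph of a nonzero rational section $\rho$ of $\mathcal P_{z_2}\otimes\mathcal P_{z_1}^{-1}$. Fix a metric on $\omega_X$, and give $\mathcal P$ on $A_y\times A_y^\vee$ its standard metric, which is flat on each $A_y\times\{P\}$. Then
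$$|\rho(P)|=|s_P(x_2)|/|s_P(x_1)|.$$
If this function were constant on $O$, then $\rho$ would have neither zeros nor poles, and $z_1=z_2$. It therefore takes different values at two torsion points $P,Q\in O$. Then $|s_P/s_Q|$ takes different values at $x_1$ and $x_2$.

*b. $\xi$ is given by a tangent vector $v$ at $x$.* Then $w=da(v)$ is a nonzero vector of $V=\mathrm{Lie}\,A_y$. Fix a frame of $\omega_X$ near $x$, and put $\ell(P)=(\nabla_vs_P)/s_P(x)$, where $\nabla$ is the flat unitary connection of $P$.

The bundles $P$ are parametrised holomorphically by the antilinear forms $\alpha$ on $V$. The bundle $P_\alpha$ is the trivial smooth bundle with connection $d+\alpha-\bar\alpha$. Take $a(x)$ as origin. Near it, $e^{-\alpha}$ is a frame of $P_\alpha$, holomorphic in the point and in $\alpha$, and $\nabla e^{-\alpha}=-\bar\alpha\,e^{-\alpha}$. Hence
$$\ell(P_\alpha)=h(\alpha)-\overline{\alpha(w)},$$
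with $h$ holomorphic. Since $w\neq0$, the function $\ell$ is not constant. Choose torsion points $P,Q\in O$ with $\ell(P)\neq\ell(Q)$. Then $d\log(s_P/s_Q)(v)\neq0$. $\square$

The conclusion of 2.4.1 persists, with the same $s$ and $t$, for all subschemes close to $\xi$. The set of those $\xi\subset X$ which are not separated over $Y$ is compact, and by 2.3 the lemma applies to each of them. So finitely many pairs $(s,t)$ suffice.

Let $d$ be a multiple of the orders of all the $P,Q$ involved. Let $\xi'\subset X_d$ map isomorphically onto some $\xi\subset X$. If $\xi$ is separated over $Y$, so is $\xi'$. Otherwise one of our pairs $(s,t)$ pulls back to a pair of canonical forms whose ratio is regular and nonconstant on $\xi'$. Again $\xi'$ is separated over $Y$.

**2.5 Case of two points of $X_d$ over the same point $x\in X$.** As $X_d\to X$ is étale, this is the only case left. The two points differ by a nonzero $b\in A_y[d]$, where $y=f(x)$.

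The pairs $(x,P)$ such that $\widehat\lambda_x$ is onto at $P$ form an open subset of $X\times_Y\mathcal A^\vee$. By 2.2.2 it meets every $\{x\}\times A^\vee_{f(x)}$. By compactness, it contains a ball of fixed radius in each of these tori, for a fixed continuous family of flat metrics.

For $d$ large, independently of $x$, the differences of the $d$-torsion points of such a ball generate $A_y^\vee[d]$. Thus the ball contains $d$-torsion points $P,Q$ with Weil pairing $\langle b,P\otimes Q^{-1}\rangle\neq1$. Take a $P$-section and a $Q$-section which do not vanish at $x$. On $X_d$, their ratio has nonzero values at our two points, and these values differ by a nontrivial root of unity. So the points are separated over $Y$.

This proves Theorem 1, granted 2.2. $\square$

## §3 - TRACE PROJECTORS AND BASE POINTS.

**3.1 The projectors.** Let $T=a(X)$. Let $T^\circ\subset T$ be a smooth dense Zariski open set over which $a$ is étale, and $G$ the finite monodromy group of this cover.

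Let $\mathcal B\subset\mathcal A$ be an Abelian subscheme of relative dimension $k$, and $q:\mathcal A\to\mathcal A/\mathcal B$ the quotient. We call $\mathcal B$ *admissible* if $T+\mathcal B=T$. In that case $T^\circ\to q(T)$ is a topological fibre bundle with connected fibres over a dense Zariski open set. The fundamental group of its general fibre therefore maps onto a *normal* subgroup $G_{\mathcal B}$ of $G$. The orbits of $G_{\mathcal B}$ in a general fibre of $a$ are cut out by the connected components of the corresponding smooth fibre of $q\circ a$.

Averaging over $G_{\mathcal B}$ is a central idempotent of $\mathbb C[G]$. It defines a projector $e_{\mathcal B}$ of
$$\mathcal F|_{T^\circ}=a_*\mathbb C\otimes\omega_{T^\circ},$$
given locally by a constant real symmetric matrix. A holomorphic $n$-form extends across an analytic subset if and only if it is locally square integrable. Hence $e_{\mathcal B}$ extends to a projector of $\mathcal F$. These projectors commute, only finitely many of them are distinct, and $e_0=1$.

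Let $X\to S\to q(T)$ be the Stein factorisation, $S'$ a resolution of $S$, and
$$X'=\mathcal A\times_{\mathcal A/\mathcal B}S'.$$
This is a manifold on which $\mathcal B$ acts by translation. The general fibres of the dominant rational map $g:X\dashrightarrow X'$ are the orbits of $G_{\mathcal B}$. By the same integrability criterion, the image of $e_{\mathcal B}$ consists of the pull-backs of holomorphic $n$-forms from $X'$, over open subsets of $\mathcal A$.

**3.2 Lemma:** *If $\mathcal B$ is not admissible, then $R^kq_*\mathcal F=0$. If it is admissible, then $\mathrm{Im}\,e_{\mathcal B}$ is the pull-back of a coherent sheaf on $\mathcal A/\mathcal B$, and $R^kq_*(\mathrm{Ker}\,e_{\mathcal B})=0$.*

**Proof:** By Kollár's theorem [K1], $R^kq_*\mathcal F=R^k(q\circ a)_*\omega_X$ is torsion-free on $q(T)$. If $\mathcal B$ is not admissible, the general fibre of $X\to q(T)$ has dimension less than $k$, so this sheaf is zero.

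Let $\mathcal B$ be admissible, and let $m$ be the degree of $S\to q(T)$. The bundle $\omega_{X'}$ comes from $S'$. By flat base change, $\mathrm{Im}\,e_{\mathcal B}=q^*\mathcal H$, where $\mathcal H$ has rank $m$ on $q(T)$. Now $R^kq_*q^*\mathcal H$ has rank $m$. So does $R^kq_*\mathcal F$, because the general fibre of $q\circ a$ has $m$ components. The complementary summand $R^kq_*(\mathrm{Ker}\,e_{\mathcal B})$ is thus torsion, hence zero. $\square$

Let $e$ be the product of the distinct projectors $1-e_{\mathcal B}$, for $\mathcal B\neq0$ admissible. The ampleness of $\omega_X$ over $Y$ is used only in the next statement.

**3.3 Proposition:** *The map $a^*(\mathrm{Im}\,e)\to\omega_X$ is onto.*

**Proof:** Let $\Sigma$ be the support of its cokernel.

A local holomorphic section $v$ of $\mathrm{Lie}(\mathcal A/Y)$ defines a vertical vector field on $\mathcal A$, invariant under translations. A *lift* of $v$ is a holomorphic vector field $\tilde v$ on an open subset of $X$ with $da(\tilde v)=v$. It is unique, as $a$ is generically an immersion. Say that $\mathcal B$ *lifts at $x$* if the members of a local frame of $\mathrm{Lie}(\mathcal B/Y)$ have lifts near $x$.

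This condition is open in $x$ and stable under sums of subschemes. Let $\mathcal B(x)$ be the largest Abelian subscheme which lifts at $x$. Then $\mathcal B(x')\supset\mathcal B(x)$ for $x'$ near $x$. The local flow of a lift covers translations of $\mathcal A$, so $\mathcal B(\cdot)$ is constant along its trajectories.

*Step 1: if $x\in\Sigma$, then $\mathcal B(x)\neq0$.*

Since $a$ is finite, there is a germ $s$ of $\mathcal F$ at $a(x)$ with $s(x)\neq0$. We have $e(s)(x)=0$. Expanding the product which defines $e$, we find an admissible $\mathcal B\neq0$ and a germ $\eta$ of $\mathrm{Im}\,e_{\mathcal B}$ with $\eta(x)\neq0$. Write $\eta=g^*\eta'$, as in 3.1.

A local section $v$ of $\mathrm{Lie}(\mathcal B/Y)$ gives a holomorphic vector field on $X'$. The form $g^*(\iota_v\eta')$ is holomorphic near $x$, because $g$ is defined outside codimension two. As $\eta(x)\neq0$, the equation
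$$\iota_{\tilde v}\eta=g^*(\iota_v\eta')$$
defines a holomorphic vector field $\tilde v$ near $x$. It lifts $v$ at general points, hence everywhere. So $\mathcal B\subset\mathcal B(x)$.

*Step 2: the local flow of any lift $\tilde v$ preserves $\Sigma$.*

Let $\tilde v$ be defined near $x$. For a small neighbourhood $O$ of $a(x)$, write $a^{-1}(O)=W\sqcup W'$, where $W$ is a neighbourhood of $x$ on which $\tilde v$ is defined. Let $r$ be the projector of $\mathcal F|_O$ onto $a_*\omega_W$, and put $E=rer$.

Over $T^\circ\cap O$, the maps $r$ and $e$ are given locally by constant orthogonal projection matrices, taken from a finite list. Since $E=(re)(re)^*$, there is one polynomial $\phi$ such that
$$re=E\,\phi(E)\,re$$
for all these matrices. This identity then holds on $\mathcal F|_O$. Consequently $E$ and $re$ have the same image sheaf $\mathcal I\subset a_*\omega_W$. The common zero set of the sections of $\mathcal I$ is $\Sigma\cap W$.

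Over a small ball of $T^\circ$, the field $\tilde v$ corresponds to the same field $v$ on each sheet of $W$, and the matrix of $E$ is constant. So $E$, acting on $a_*\omega_W$, commutes with the Lie derivative along $\tilde v$. This derivative therefore preserves $\mathcal I$. It follows that $\tilde v$ preserves the ideal of $\mathcal O_W$ defined by $\mathcal I$, and its flow preserves $\Sigma\cap W$.

*Step 3: $\Sigma$ is empty.*

Otherwise choose $x\in\Sigma$ for which $\mathcal B=\mathcal B(x)$ has the smallest relative dimension $k$. By Step 1, $k>0$. Put $y=f(x)$ and
$$\Sigma_0=\{x'\in\Sigma\cap f^{-1}(y):\ \mathcal B(x')=\mathcal B\}.$$
A limit point $x'$ of $\Sigma_0$ lies in $\Sigma$ and satisfies $\mathcal B(x')\subset\mathcal B$, with equality by minimality. So $\Sigma_0$ is compact.

A frame of $\mathrm{Lie}(\mathcal B/Y)$ near $y$ lifts to $k$ commuting vector fields near $\Sigma_0$. Their local flows preserve $\Sigma_0$, by Step 2, and so are complete on it. We get a holomorphic orbit map $\mathbb C^k\to X$ above the universal covering $\mathbb C^k\to a(x)+B_y$. The lattice of $B_y$ permutes a subset of the finite set $a^{-1}(a(x))$. Hence the orbit map factors through a finite morphism $j:B'\to f^{-1}(y)$, where $B'$ is an Abelian variety isogenous to $B_y$.

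The differentials of the flows show that $j^*\omega_X$ is isomorphic to all of its translates. It is therefore numerically trivial. But it is ample, and $\dim B'>0$: a contradiction. $\square$

## §4 - PROOF OF 2.2.

We use relative forms of two known results. Lemma 4.2 adapts the decomposition of Chen and Jiang [CJ], by an argument going back to Ein and Lazarsfeld [EL]. Lemma 4.3 adapts the generation criterion of Pareschi and Popa [PP].

**4.1 Generic vanishing.** For a coherent sheaf $\mathcal H$ on an Abelian variety $A$, put
$$V^i(\mathcal H)=\{P\in A^\vee:H^i(A,\mathcal H\otimes P)\neq0\}.$$
One calls $\mathcal H$ *M-regular* if $\mathrm{codim}\,V^i(\mathcal H)>i$ for all $i>0$. For a morphism $h$ from a projective manifold $Z$ to $A$, we use:

- (GV1) $\mathrm{codim}\,V^i(R^jh_*\omega_Z)\geq i$ for all $i,j$ ([GL], [H]).
- (GV2) If $h$ is finite, the components of $V^i(h_*\omega_Z)$ are translates of Abelian subvarieties by torsion points ([GL], [Sim]).

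Fix a very general point of $Y$, and denote by the subscript $0$ restriction to the fibre above it. Only countably many covers, subschemes and sheaves occur below. So we may assume that they are all flat over this point, that their direct images commute with restriction to it, and that $Y$ and $f$ are smooth there. In particular $\mathcal F_0=a_*\omega_{X_0}$.

As the $3$-torsion is constant, every endomorphism of $A_0$ is defined over the function field of $Y$ [Sil]. It extends to $\mathcal A$ because $Y$ is normal [FC, I.2.7]. Hence each Abelian subvariety of $A_0$ is the fibre of an Abelian subscheme of $\mathcal A$.

Passing from $X$ to $X_d$ replaces $\mathcal F$ by $[d]^*\mathcal F$, and $V^i(\mathcal F_0)$ by its image under multiplication by $d$. By (GV2) we may thus assume:

(U) *For each $i$, every component of $V^i(\mathcal F_0)$ of codimension $i$ is a subgroup.*

By (GV1), property (U) passes to direct summands. So it holds for the components of all further covers $X_d$.

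**4.2 Lemma:** *Assume (U), and let $\mathcal G\neq0$ be a joint eigensheaf of the projectors $e_{\mathcal B}$. Then $\mathcal G=q^*\mathcal H$, for some quotient $q:\mathcal A\to\mathcal A/\mathcal B$ and some coherent sheaf $\mathcal H$ with $\mathcal H_0$ M-regular. For $\mathcal G=\mathrm{Im}\,e$, one can take $\mathcal B=0$.*

**Proof:** Choose an admissible $\mathcal B$ of largest relative dimension $k$ such that $e_{\mathcal B}=1$ on $\mathcal G$. For $\mathcal G=\mathrm{Im}\,e$, this gives $\mathcal B=0$. By 3.2, $\mathcal G$ is a direct summand of a sheaf pulled back by $q$. The functor $q^*$ is fully faithful on coherent sheaves, so $\mathcal G=q^*\mathcal H$.

Suppose that $V^i(\mathcal H_0)$ has a component of codimension at most $i$, with $i>0$. On the fibre, $\mathcal O[-k]$ is a direct summand of $Rq_*\mathcal O$. So the image of this component in $A_0^\vee$ lies in $V^{i+k}(\mathcal G_0)$, and it has codimension at most $i+k$. By (GV1) and (U), it equals $(A_0/C_0)^\vee$, for an Abelian subscheme $\mathcal C$ of relative dimension $i+k$.

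Let $c:\mathcal A\to\mathcal A/\mathcal C$ be the quotient. For general $P\in(A_0/C_0)^\vee$, (GV1) and the Leray spectral sequence give
$$0\neq H^{i+k}(\mathcal G_0\otimes c^*P)=H^0(R^{i+k}c_*\mathcal G_0\otimes P).$$
Thus $R^{i+k}c_*\mathcal G\neq0$. By 3.2, $\mathcal C$ is admissible and $e_{\mathcal C}=1$ on $\mathcal G$. This contradicts the choice of $\mathcal B$. $\square$

**4.3 Lemma:** *Let $\mathcal H$ be a coherent sheaf on an Abelian scheme $p:\mathcal A\to Y$, with $Y$ normal and irreducible. Assume that:*

*a. the sheaves $R^ip_*(\mathcal H\otimes P)$ are torsion-free, for all $i$ and all the local flat bundles $P$ of 2.1;*

*b. over some point of $Y$, the sheaf $\mathcal H$ is flat and its restriction to the fibre is M-regular.*

*Then $\widehat\lambda\neq0$ for every $z\in\mathcal A$ and every nonzero $\lambda:\mathcal H\to\mathbb C_z$.*

**Proof:** Put $y=p(z)$ and $\mathcal R^i=\mathcal R^i(\mathcal H)$. We first show that
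$$\mathrm{codim}_{A_y^\vee}\big(\mathrm{Supp}\,\mathcal R^i\cap A_y^\vee\big)>i\qquad(i>0).\tag{4.3.1}$$
By semicontinuity, (b) holds over a dense Zariski open set. Choose a point $y'$ of this set in a contractible neighbourhood $U$ of $y$. Flat extension identifies $A_y^\vee$ and $A_{y'}^\vee$ as real tori.

Let $P\in\mathrm{Supp}\,\mathcal R^i\cap A_y^\vee$, and let $j\geq i$ be the largest index with $\mathcal R^j_P\neq0$. The section $\sigma_P$ is cut out by relative coordinates of the smooth morphism $\mathcal A^\vee\to Y$. These form a regular sequence on $\mathrm{pr}_1^*\mathcal H\otimes\mathcal P$. Derived base change along $\sigma_P$ therefore gives, near $y$,
$$R^jp_*(\mathcal H\otimes P)=\sigma_P^*\mathcal R^j.$$
This sheaf is nonzero at $y$, by Nakayama's lemma. By (a) and normality, $R^jp_*(\mathcal H\otimes P)$ has support all of $U$. Hence $H^j(A_{y'},\mathcal H\otimes P)\neq0$.

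So $\mathrm{Supp}\,\mathcal R^i\cap A_y^\vee$ is identified with a subset of $\bigcup_{j\geq i}V^j(\mathcal H|_{A_{y'}})$, whose real codimension exceeds $2i$. This proves (4.3.1).

Since $\mathcal P_z$ is a line bundle on the smooth variety $A_y^\vee$, (4.3.1) and the depth criterion give $\mathcal Ext^j(\mathcal R^i,\mathcal P_z)=0$ on $\mathcal A^\vee$, for $i>0$ and $j\leq i$. Thus $\mathrm{Ext}^i(\mathcal R^i,\mathcal P_z)=0$ for $i>0$. Writing $\Phi=R\mathrm{pr}_{2*}(\mathrm{pr}_1^*(\cdot)\otimes\mathcal P)$, we conclude that
$$\mathrm{Hom}(\Phi\mathcal H,\mathcal P_z)\longrightarrow\mathrm{Hom}(\mathcal R^0,\mathcal P_z)$$
is injective. It sends $\Phi(\lambda)$ to $\widehat\lambda$. Finally $\Phi(\lambda)\neq0$, because $\Phi$ is an equivalence of derived categories [M]. $\square$

**4.4 End of the proof of 2.2.** The sheaves $\mathcal H$ of 4.2 satisfy 4.3.b on $\mathcal A/\mathcal B$. We check 4.3.a.

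A complementary Abelian subscheme to $\mathcal B$ is finite étale over $\mathcal A/\mathcal B$, and its trace splits $\mathcal O\to Rq_*\mathcal O$. So each direct image of $\mathcal H\otimes P$ on $U$ is a direct summand of
$$R^if_*(\omega_X\otimes a^*q^*P).$$
This sheaf is torsion-free by Takegoshi's theorem [T]: under a proper surjective map from a connected Kähler manifold, the direct images of the canonical bundle twisted by a Nakano semipositive bundle are torsion-free. The theorem applies here because each component of $f^{-1}(U)$ maps onto $U$.

By 3.3, each $\lambda_x$ is nonzero on $\mathrm{Im}\,e$. Lemmas 4.2 and 4.3 then give assertion 2.2.2, whenever (U) holds.

Next, let $\lambda:\mathcal F\to\mathbb C_z$ be nonzero. It is nonzero on some joint eigensheaf $q^*\mathcal H$. By 4.3 and the density of torsion points, there is a torsion point $P$ and a $P$-section of $\mathcal F$ not killed by $\lambda$. So finitely many sections with torsion twists generate $\mathcal F$ near $z$. By compactness of $\mathcal A$, one integer $d$ kills all the twists needed. Then $[d]^*\mathcal F$ is generated relatively to $Y$. (This use of an isogeny follows Debarre [De].)

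The components of $X_d$ thus satisfy 2.2.1. They still satisfy (U), hence 2.2.2. $\square$

## §5 - $L^2$ CANONICAL FORMS.

**5.1 Proof of 1.2.** We use the Hörmander–Demailly estimate [Dem, 4.1] in the following form. On a complete Kähler $n$-fold, let $u,\varphi$ be smooth real functions with $i\partial\bar\partial\varphi\geq i\partial u\wedge\bar\partial u$. Let $\tau$ be a compactly supported smooth $(n,0)$-form such that $\bar\partial u\wedge\tau$ is $\bar\partial$-closed. Then $\bar\partial w=\bar\partial u\wedge\tau$ has a solution with
$$\int|w|^2e^{-\varphi}\leq\int|\tau|^2e^{-\varphi}.$$

The map $\widehat f:\widehat X\to\widehat Y$ is proper. Let $\xi\subset\widehat X$. A product of at most two functions from the definition of bounded type gives a function $u$, with the same properties, which vanishes on $\widehat f(\xi)$. Choose a small relatively compact neighbourhood $V$ of $\widehat f(\xi)$, with $u>0$ on $\partial V$. We also write $u$ for $u\circ\widehat f$.

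By hypothesis, any element of $H^0(\xi,\omega|_\xi)$ is the restriction of a holomorphic $n$-form $s$ on $\widehat f^{-1}(V)$, if $V$ is small. Let $\chi$ be a smooth function on $\mathbb R$, equal to $1$ near $0$ and to $0$ above $\frac12\min_{\partial V}u$. Then $\chi(u)s$ extends by zero to a compactly supported form on $\widehat X$.

Apply the estimate with $\tau=\chi'(u)s$ and
$$\varphi=(n+1)\log(u+\varepsilon)+u^2.$$
This is allowed, since $u$ and $\log(u+\varepsilon)$ are plurisubharmonic. The right-hand side stays bounded as $\varepsilon\to0$, since $u>0$ on the support of $\tau$. A weak limit gives $w$ with
$$\bar\partial w=\bar\partial(\chi(u)s),\qquad\int|w|^2u^{-n-1}<\infty.$$
As $u$ is bounded, $\chi(u)s-w$ is an $L^2$ holomorphic form.

Near a point $x$ of $\xi$, the form $w$ is holomorphic, and $u\leq C\,\mathrm{dist}(\cdot,x)^2$, because $u$ is smooth, nonnegative and zero at $x$. The integrability condition forces $w$ to vanish to order two at $x$. Thus $\chi(u)s-w$ has the prescribed restriction to $\xi$. $\square$

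**5.2 Proof of 1.3.** We may assume $\Lambda$ infinite. Put $X_j=\widehat X/\Lambda_j$, and pull back a fixed Kähler metric to all the covers. Let $B_j(x)$ and $B(x)$ be the suprema of $|s(x)|^2$ over canonical forms of $L^2$ norm one on $X_j$ and on $\widehat X$ respectively. These functions are $\Lambda$-invariant, and $B>0$ by hypothesis. The stability theorem of Yoo and Yum [YY] says that $B_j\to B$ locally uniformly, hence uniformly.

Let $k_{j,x}$ and $k_x$ be the extremal forms, unique up to a factor of modulus one. Suppose $x_j\to x$ in $\widehat X$. Each compact subset of $\widehat X$ embeds in $X_j$ for large $j$. So the pull-backs of the $k_{j,x_j}$ form a normal family, and any limit $k$ satisfies $\|k\|\leq1$ and $|k(x)|^2=B(x)$. Therefore $k=k_x$ up to phase, and $\|k\|=1$. This has two consequences.

a. Each $k_x$ is a locally uniform limit of forms coming from the $X_j$. The $k_x$ span a dense subspace of the space of $L^2$ canonical forms.

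b. Given $\varepsilon>0$, there is $R$ such that, for large $j$, the form $k_{j,x_j}$ has $L^2$ norm less than $\varepsilon$ outside the ball of radius $R$ about the image of $x_j$ in $X_j$.

Suppose that, for infinitely many $j$, some $\xi_j\subset X_j$ is not separated. Using the action of $\Lambda$ and passing to a subsequence, we may assume that $\xi_j$ contains the image of a point $x_j$, with $x_j\to x$. We may also assume that the diameters of the $\xi_j$ either stay bounded or tend to infinity.

In the first case the $\xi_j$ lift to subschemes of $\widehat X$ which subconverge to a subscheme $\xi$ of length two. Two finite linear combinations of extremal forms separate $\xi$. By (a), their approximations separate $\xi_j$ for large $j$: a contradiction.

In the second case $\xi_j=\{x_j,x_j'\}$. By (b) and the mean value inequality, $|k_{j,x_j}(x'_j)|\to0$. In the same way $|k_{j,x'_j}(x_j)|\to0$. But $|k_{j,x_j}(x_j)|$ and $|k_{j,x'_j}(x'_j)|$ stay bounded away from zero. So these two forms separate $\xi_j$ for large $j$: again a contradiction. $\square$

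## §6 - PROOF OF COROLLARY 2.

**6.1 Lemma:** *A projective variety $Y$ is of bounded type in either of these cases:*

1. *Some Galois cover of $Y$ with residually finite group has a bounded holomorphic map $\Psi$ to $\mathbb C^N$ with discrete fibres.*
2. *$Y$ is smooth and carries a polarised complex variation of Hodge structure whose period map $\Psi$ has discrete fibres.*

**Proof:** In case 1, take $u=|\Psi-\Psi(y)|^2$.

In case 2, let $\widehat Y$ be the cover defined by the monodromy group, and $\Psi:\widehat Y\to D$ the period map. The group is finitely generated and linear, so it is residually finite by Malcev's theorem.

Let $h$ be the sum of the squared Hodge norms of the vectors of a flat basis. It is a smooth function on $D$, bounded below by a positive constant, since all Hodge metrics have the same determinant. View the basis as one flat vector $v=\sum v_p$ in a direct sum of copies of the variation, so that $h=|v|^2$. Along a holomorphic disc in $\widehat Y$, with Higgs field $\theta$, we have
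$$\partial h=-2\langle\theta v,v\rangle,\qquad\partial\bar\partial h=2|\theta v|^2+2|\theta^*v|^2.$$
The number $|\langle\theta v_p,v_{p-1}\rangle|$ is at most $|\theta v_p||v_{p-1}|$, and at most $|v_p||\theta^*v_{p-1}|$. By the Cauchy–Schwarz inequality,
$$|\langle\theta v,v\rangle|^2\leq\Big(\sum_p|v_p||v_{p-1}|\Big)\cdot\frac{|\theta v|^2+|\theta^*v|^2}{2}.$$
There are finitely many Hodge levels, so $\sum|v_p||v_{p-1}|\leq\kappa|v|^2$ for a constant $\kappa<1$. Hence $|\partial h|^2\leq\kappa\,h\,\partial\bar\partial h$.

Choose $\varepsilon>0$ with $(1+\varepsilon)\kappa<1$. The function $\psi=-h^{-\varepsilon}$ is bounded, and
$$\partial\bar\partial\psi\geq\varepsilon\big(1-(1+\varepsilon)\kappa\big)h^{-1-\varepsilon}\,\partial\bar\partial h.$$
Since $v$ is a basis, the right-hand side is at least a positive multiple of $|d\Psi|^2$ above each compact subset of $D$.

Let $\zeta$ be coordinates on $D$ centred at $\Psi(y)$, and $\rho$ a cut-off function in this chart, equal to $1$ near $\Psi(y)$. For $M$ large,
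$$u=\exp\big(M\psi+\rho\log|\zeta|^2\big)\circ\Psi$$
has the required properties. $\square$

**6.2 The five cases.**

*Case 1* is Theorem 0 with $Y$ a point.

*Case 2.* Solvable Kähler groups are virtually nilpotent [Del]. So we may assume $\pi_1(X)$ nilpotent and torsion-free. If a curve is contracted by the Albanese map, the fundamental group of its normalisation has trivial image in every torsion-free nilpotent quotient of $\pi_1(X)$ (see [Ka]). By largeness there is no such curve, and we are in case 1.

*Case 3.* Let $Y$ be the image of $X$ in the moduli space, which is the quotient of a bounded domain by a linear group acting freely. By 6.1.1, $Y$ is of bounded type. Apply Theorem 0 to the universal family over $Y$.

*Case 4* follows from 6.1.2, with $\mathcal A=Y=X$.

*Case 5.* By Bers' simultaneous uniformisation and induction on $n$, the universal cover of $X$ has a bounded injective holomorphic map to some $\mathbb C^N$ (see [G]). Let $X\to X'$ be the last fibration, with fibre $C$. Since $X'$ is aspherical and $\pi_1(C)$ has trivial centre, $\pi_1(X)$ embeds in $\mathrm{Aut}(\pi_1(C))\times\pi_1(X')$. The automorphism group of a finitely generated residually finite group is residually finite (Baumslag), so $\pi_1(X)$ is residually finite by induction. Apply 6.1.1 and Theorem 0, with $\mathcal A=Y=X$. $\square$

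**6.3 Example.** Let $a:X\to A$ be a double cover of an Abelian variety, branched along a smooth ample divisor in $|2L|$ (compare [BPS]). Then $a_*\omega_X=\mathcal O_A\oplus L$. On the cover induced by $\mathbb C^n\to A$, all $L^2$ canonical forms belong to the summand $L$, so they never separate the two sheets. On $X_d$, the sheets are separated by means of the single additional form $dz_1\wedge\dots\wedge dz_n$. Thus Theorem 0 cannot be obtained from 1.3 alone.

## Bibliography

**[BPS]** M. Á. BARJA, R. PARDINI, L. STOPPINO. *The eventual paracanonical map of a variety of maximal Albanese dimension.* arXiv:1606.03301.

**[Ca]** M. CARLSON. *Elementary anabelian varieties are anabelian.* arXiv:2604.24898.

**[CJ]** J. A. CHEN, Z. JIANG. *Positivity in varieties of maximal Albanese dimension.* J. reine angew. Math. 736 (2018); arXiv:1311.4316.

**[DD]** G. DI CERBO, L. F. DI CERBO. *On Seshadri constants of varieties with large fundamental group.* arXiv:1411.1033.

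**[De]** O. DEBARRE. *On coverings of simple abelian varieties.* Bull. Soc. Math. France 134 (2006).

**[Del]** T. DELZANT. *L'invariant de Bieri–Neumann–Strebel des groupes fondamentaux des variétés kählériennes.* Math. Ann. 348 (2010).

**[Dem]** J.-P. DEMAILLY. *Estimations $L^2$ pour l'opérateur $\bar\partial$ d'un fibré vectoriel holomorphe semi-positif au-dessus d'une variété kählérienne complète.* Ann. Sci. ENS 15 (1982).

**[EL]** L. EIN, R. LAZARSFELD. *Singularities of theta divisors and the birational geometry of irregular varieties.* J. Amer. Math. Soc. 10 (1997).

**[FC]** G. FALTINGS, C.-L. CHAI. *Degeneration of abelian varieties.* Springer, 1990.

**[G]** P. GRIFFITHS. *Complex-analytic properties of certain Zariski open sets on algebraic varieties.* Ann. of Math. 94 (1971).

**[GL]** M. GREEN, R. LAZARSFELD. *Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville.* Invent. Math. 90 (1987). *Higher obstructions to deforming cohomology groups of line bundles.* J. Amer. Math. Soc. 4 (1991).

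**[H]** C. HACON. *A derived category approach to generic vanishing.* J. reine angew. Math. 575 (2004).

**[Ka]** L. KATZARKOV. *Nilpotent groups and universal coverings of smooth projective varieties.* J. Differential Geom. 45 (1997).

**[K1]** J. KOLLÁR. *Higher direct images of dualizing sheaves I.* Ann. of Math. 123 (1986).

**[K2]** J. KOLLÁR. *Shafarevich maps and automorphic forms.* Princeton University Press, 1995.

**[M]** S. MUKAI. *Fourier functor and its application to the moduli of bundles on an abelian variety.* Adv. Stud. Pure Math. 10 (1987).

**[PP]** G. PARESCHI, M. POPA. *Regularity on abelian varieties I.* J. Amer. Math. Soc. 16 (2003). *Regularity on abelian varieties III.* arXiv:0802.1021.

**[Sil]** A. SILVERBERG. *Fields of definition for homomorphisms of abelian varieties.* J. Pure Appl. Algebra 77 (1992).

**[Sim]** C. SIMPSON. *Subspaces of moduli spaces of rank one local systems.* Ann. Sci. ENS 26 (1993).

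**[T]** K. TAKEGOSHI. *Higher direct images of canonical sheaves tensorized with semi-positive vector bundles by proper Kähler morphisms.* Math. Ann. 303 (1995).

**[W]** X. WANG. *Covering stability of Bergman kernels on Kähler hyperbolic manifolds.* arXiv:1307.3685.

**[Ye]** S.-K. YEUNG. *Effective estimates on the very ampleness of the canonical line bundle of locally Hermitian symmetric spaces.* Trans. Amer. Math. Soc. 353 (2001), 1387–1401.

**[YY]** S. YOO, J. YUM. *Limit of Bergman kernels on a tower of coverings of compact Kähler manifolds.* arXiv:2202.01638.
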